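\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ag}{\mathcal A}
\newcommand{\Dg}{\mathcal D}
\newcommand{\Eg}{\mathcal E}
\newcommand{\Fg}{\mathcal F}
\newcommand{\Ng}{\mathcal N}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Xg}{\mathcal X}
\newcommand{\Yg}{\mathcal Y}
\newcommand{\Bb}{\mathbf B}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\ay}{\langle y\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Wave Operators for Schr\"odinger Operators\\
with Threshold Singularities: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

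\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yajima's theorem that the wave operators for
$-\Delta+V$ on $\R^m$, with an eigenvalue or a resonance at zero, are
bounded in $W^{k,p}(\R^m)$, $0\leq k\leq 2$, for $1<p<3$ if $m=3$ and
for $1<p<m/2$ if $m\geq 5$. The same argument decides boundedness for
every $1<p<\infty$. It treats odd and even dimensions, eigenvalues and
resonances together. It needs neither a threshold expansion of the
perturbed resolvent nor estimates of oscillatory integrals. These are
replaced by one Neumann series and by a symmetry of the free resolvent
kernel which exchanges position and momentum.
\end{abstract}

\section{Introduction}

Let $m=3$ or $m\geq 5$, and consider $H_0=-\Delta$ and $H=H_0+V$ in
$L^2(\R^m)$, where $V$ is real and, with $\ax=(1+|x|^2)^{1/2}$,
\begin{equation}\label{decay}
|V(x)|\leq C\ax^{-\gamma}\quad\text{for some }\gamma>m+3 .
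\end{equation}
We take the following facts from scattering theory (\cite{Ag,Ku}).
\begin{enumerate}
\item[(i)] $H$ is selfadjoint on $H^2(\R^m)$ and has no positive
eigenvalues.
\item[(ii)] The strong limits
$W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are isometries.
They satisfy $f(H)W_\pm=W_\pm f(H_0)$ for Borel functions $f$.
\end{enumerate}
Through (ii), bounds for $W_\pm$ in $L^p$ carry estimates for functions
of $H_0$ over to the continuous part of $H$. The admissible $p$ depend
on the spaces
\begin{gather*}
\Ng=\{\phi\in\ax L^2\colon \phi+(-\Delta)^{-1}V\phi=0\},\\
\Eg_0=\Big\{\phi\in\Ng\colon \int V\phi\,dx=0\Big\},\qquad
\Eg_1=\Big\{\phi\in\Eg_0\colon \int xV\phi\,dx=0\Big\}.
\end{gather*}
One says that $H$ is of \emph{exceptional type} if $\Ng\neq\{0\}$.

For such $H$, Yajima \cite{Y}, extending \cite{Y-odd,FY}, proved that
$W_\pm$ are bounded for $1<p<3$ if $m=3$ and for $1<p<m/2$ if $m\geq5$.
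Goldberg and Green \cite{GG} added $p=1$ for $m\geq5$ and showed that
the range grows if $\Ng=\Eg_0$ or $\Ng=\Eg_1$. Yajima
\cite{Y-rem,Y-3d} proved that these conditions are necessary and
treated $m=3$. In the absence of resonances, and for faster decaying
$V$, proofs covering both parities of $m$ were given by Erdo\u{g}an,
Green and LaMaster \cite{EGL1,EGL2} and by Cheng, Miao and Yao
\cite{CMY}, who also settled $p=\infty$. All these proofs expand the
inverse of a Birman--Schwinger operator at zero energy and then
estimate the contributions of its regular and singular parts
separately. Our aim is a proof which does without both steps.

As in \cite{Y}, we assume for the sake of high energies that
\begin{equation}\label{smooth}
\Fg(\ax^{2\sigma}V)\in L^{m_*}\quad\text{for some }\sigma>1/m_*,
\qquad m_*=\frac{m-1}{m-2},
\end{equation}
$\Fg$ being the Fourier transform. With the convention $m/0=\infty$,
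we set
\[
s=\begin{cases}
0,&\text{if }\Ng=\Eg_1,\\
2,&\text{if $m\geq5$ and }\Ng\neq\Eg_0,\\
1,&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{main}
Let $m=3$ or $m\geq5$. Assume \eqref{decay} and \eqref{smooth}, and let
$H$ be of exceptional type. Then:
\begin{enumerate}
\item[{\rm(1)}] For $0\leq k\leq2$ and $1<p<m/s$,
\begin{equation}\label{bound}
\|W_\pm u\|_{W^{k,p}}\leq C_p\|u\|_{W^{k,p}},\qquad
u\in W^{k,p}(\R^m)\cap L^2(\R^m).
\end{equation}
In particular, \eqref{bound} always holds for $1<p<3$ if $m=3$ and for
$1<p<m/2$ if $m\geq5$.
\item[{\rm(2)}] If $s>0$ and $m/s\leq p\leq\infty$, then $W_\pm$ are
unbounded in $L^p(\R^m)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
Statement (1) contains Theorem 1.1\,(1) of \cite{Y}, where
$\gamma>m+4$ is assumed for $m\leq7$. Theorem 1.1\,(2) of \cite{Y}
asserts unboundedness for all $p>3$, respectively $p>m/2$, for
\emph{every} $H$ of exceptional type. In that generality it is false,
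and it was corrected in \cite{GG,Y-rem}; we give a counterexample in
\S\ref{example}. Theorem \ref{main} shows that the assertion holds
exactly when $\Ng\neq\Eg_1$ ($m=3$) or $\Ng\neq\Eg_0$ ($m\geq5$), and
then also at the end point. We do not recover the bounds in $L^1$ and
$L^\infty$ obtained in \cite{GG,Y-3d,EGL1,EGL2,CMY}.
\end{remark}

The proof has two ingredients. The first is to divide the finitely many
components of the Lippmann--Schwinger equation which degenerate at
$\lam=0$ by $\lam$ or $\lam^2$. The new equation is invertible at
$\lam=0$, and a Neumann series solves it in a space of Fourier
transforms of integrable functions. This reduces the problem to a
single operator $K$, independent of $V$. The second is the symmetry
\eqref{swap} of the free resolvent kernel, which turns $K$ into a
Hilbert transform in the variable $|x|^2$ in every dimension.

Several ideas are borrowed. Writing wave operators through translates
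of $K$ and Fourier multipliers, with vanishing moments producing Riesz
transforms, is Yajima's method in dimensions two and four
(\cite{Y-2d,Y-4d}; see \cite{CoMY,DMSY} for point interactions). These
papers contain low dimensional counterparts of Lemma \ref{K}, and
\cite{Y-4d} already subtracts a rank one term for large $p$. The
weighted Hilbert transform and smoothing by a function of $H$ are used
in \cite{Y-odd,FY}. The Neumann series is the local step in the proof
of Wiener's lemma, which Beceanu, Goldberg and Schlag applied to
Schr\"odinger operators on $\R^3$ (\cite{BG,Be,BS}; see \cite{Be2} for
dispersive estimates with threshold singularities). The positivity
argument in Lemma \ref{T} is familiar from threshold expansions
(\cite{JK,JN}). The only result on wave operators in $L^p$ which we
quote is the high energy bound, Theorem \ref{high}. It does not involve
the threshold, and \cite{Y} quotes it as well.

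Complex conjugation exchanges $W_+$ and $W_-$, so we consider only
$W=W_-$. It is enough to prove \eqref{bound} for $k=0$. Indeed,
$-\Delta Wu=WH_0u-VWu$ for $u\in\Sg(\R^m)$, and
$\|f\|_p+\|\Delta f\|_p$ is equivalent to $\|f\|_{W^{2,p}}$. This gives
the case $k=2$, and the others follow by interpolation and density.

Our notation is as follows. We write
$\hat u(\xi)=\Fg u(\xi)=\int e^{-ix\xi}u(x)dx$,
$\la u,v\ra=\int\bar uv\,dx$, $e_\xi(x)=e^{ix\xi}$ and
$\tau_zu(x)=u(x-z)$. The Fourier multiplier with symbol $h$ is $h(D)$,
and $p'$ is the exponent dual to $p$. The space
$\Dg_*=\{u\colon\hat u\in C_0^\infty(\R^m\setminus\{0\})\}$ is dense in
$L^2\cap L^p$ for $1<p<\infty$. We fix $\chi\in C_0^\infty(\R^m)$ with
$\chi(\xi)=1$ for $|\xi|\leq1$ and $\chi(\xi)=0$ for $|\xi|\geq2$. For
$\Im\lam>0$ we put $G_0(\lam)=(H_0-\lam^2)^{-1}$ and
$G(\lam)=(H-\lam^2)^{-1}$. As operators from $\ax^{-1}L^2$ to $\ax L^2$
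they extend continuously to $\lam>0$ (\cite{Ag}). Finally,
$G_0(0)=(-\Delta)^{-1}$.

\section{Reduction to the low energy analysis}

\begin{theorem}[\cite{Y-odd} for odd $m$; \cite{FY}, Section 6, for even $m$]
\label{high}
Assume \eqref{smooth} and $|V(x)|\leq C\ax^{-m-2-\ep}$ for some
$\ep>0$. If $\Phi\in C_0^\infty(\R)$ equals $1$ near $0$, then
$W(1-\Phi(H_0))$ is bounded in $L^p(\R^m)$ for $1\leq p\leq\infty$,
whether or not $H$ is of exceptional type.
\end{theorem}

It remains to study $W\Phi(H_0)$, for which we need only \eqref{decay}.
We use the stationary representation (\cite{Ag,Ku})
\begin{equation}\label{stat}
Wu=\frac1{(2\pi)^m}\int\ph_\xi\,\hat u(\xi)\,d\xi\quad(u\in\Dg_*),
\qquad \ph_\xi=e_\xi-G(|\xi|)Ve_\xi .
\end{equation}
Let $\Xg=L^1(\R^m,\ay^{3/2}dy)$ and $M(\lam)=1+VG_0(\lam)$. By
\eqref{decay}, $V$ maps $L^\infty+\ax L^2$ into $\Xg$. Hence
$V\ph_\xi\in\Xg$ for $\xi\neq0$, and the resolvent equation gives
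\begin{equation}\label{LS}
\ph_\xi=e_\xi-G_0(|\xi|)V\ph_\xi,\qquad M(|\xi|)V\ph_\xi=Ve_\xi .
\end{equation}

\subsection{Zero energy solutions}

\begin{lemma}\label{zero}
The operator $VG_0(0)$ is compact in $\Xg$, and
$\ker_{\Xg}M(0)=V\Ng$. The space $\Ng$ is a finite dimensional subspace
of $L^\infty$, on which $-\la\phi,V\psi\ra$ is an inner product.
Moreover, $\la\phi,M(0)f\ra=0$ for $\phi\in\Ng$ and $f\in\Xg$.
\end{lemma}

\begin{proof}
$G_0(0)$ is convolution with $c|x|^{2-m}$. Approximate this function in
$L^1+L^\infty$ by $C_0^\infty$ functions, and $\ay^{3/2}V$ in
$L^1\cap L^\infty$ by compactly supported functions. The resulting
operators are compact by Ascoli's theorem and converge to $VG_0(0)$ in
$\Bb(\Xg)$.

Clearly $V\Ng\subset\ker_\Xg M(0)$. Conversely, let
$f=-VG_0(0)f\in\Xg$. Since $|x|^{2-m}\in L^{m/(m-1)}+L^\infty$, Young's
inequality improves $f\in L^1\cap L^q$, $q\leq m$, to $f\in L^r$ with
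$1/r=1/q-1/m$. After $m$ steps $f\in L^1\cap L^\infty$, so
$\phi=-G_0(0)f$ is bounded. Then $f=V\phi=O(\ax^{-\gamma})$, whence
$\phi=O(\ax^{2-m})$ and $\phi\in\Ng$. As $\phi\mapsto V\phi$ is
injective on $\Ng$, this also shows $\Ng\subset L^\infty$ and
$\dim\Ng<\infty$. The remaining claims follow from
$-\la\phi,V\phi\ra=\||D|^{-1}V\phi\|_2^2$ and
$\la\phi,M(0)f\ra=\la\phi+G_0(0)V\phi,f\ra$.
\end{proof}

Since $\dim\Ng/\Eg_0\leq1$, we may fix a basis $\phi_1,\dots,\phi_d$ of
$\Ng$ such that
\[
-\la\phi_i,V\phi_j\ra=\delta_{ij},\qquad \phi_2,\dots,\phi_d\in\Eg_0 .
\]
Put $n_j=1$ if $m=3$ and $\phi_j\notin\Eg_0$, and $n_j=2$ otherwise.
Put $\ell_j=0,1,2$ according as $\phi_j$ lies in $\Ng\setminus\Eg_0$,
$\Eg_0\setminus\Eg_1$ or $\Eg_1$. The definition of $s$ gives
\begin{equation}\label{s}
n_j-\ell_j\geq0,\qquad \max_j\,(n_j-\ell_j)=s\leq m-2 .
\end{equation}
The moments of $V\phi_j$ of order less than $\ell_j$ vanish. Therefore
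\begin{equation}\label{mu}
\mu_j(\xi):=\frac{\la V\phi_j,e_\xi\ra}{|\xi|^{n_j}}
=\sum_{|\alpha|=\ell_j}\frac{\xi^\alpha}{|\xi|^{n_j}}\,b_{j\alpha}(\xi),
\end{equation}
where the $b_{j\alpha}$ are Fourier transforms of finite measures. This
is trivial for $\ell_j=0$, and for $\ell_j\geq1$ it is Taylor's
formula, with
\[
b_{j\alpha}(\xi)=\frac{\ell_j}{\alpha!}\int_0^1\!\!\int
(1-\theta)^{\ell_j-1}(ix)^\alpha\,\overline{V\phi_j(x)}\,
e^{i\theta x\xi}\,dx\,d\theta .
\]

\subsection{Low energy behavior of $V\ph_\xi$. Further reduction}

Let $\Ag=\Fg L^1(\R^m)$, with $\|\hat f\|_\Ag=\|f\|_1$. This is a
Banach algebra, its norm is invariant under dilations, and it is stable
under multiplication by Fourier transforms of finite measures. Let
$\Yg$ be the Banach space of functions
\[
a(y,\xi)=\int e^{-iz\xi}\,\tilde a(y,z)\,dz,\qquad
\|a\|_\Yg=\iint\ay^{3/2}|\tilde a(y,z)|\,dy\,dz<\infty .
\]
By Fubini's theorem the norm can be read in two ways:
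\begin{equation}\label{twoways}
\|a\|_\Yg=\int\|\tilde a(\cdot,z)\|_\Xg\,dz
=\int\ay^{3/2}\|a(y,\cdot)\|_\Ag\,dy .
\end{equation}
The next proposition, proved in \S\ref{proofprop}, contains all the
information on the threshold which is needed for statement (1).

\begin{proposition}\label{structure}
There exist $0<\lam_0\leq1/2$, finitely many $a_i\in\Yg$, and functions
$h_i\in C^\infty(\R^m\setminus\{0\})$, each homogeneous of a degree in
$[-s,0]$, such that
\[
V\ph_\xi=\sum_ih_i(\xi)\,a_i(\cdot,\xi),\qquad 0<|\xi|\leq\lam_0 .
\]
\end{proposition}

\section{Preliminaries}

\subsection{Results from harmonic analysis}

We use three classical theorems (\cite{St1,St2}). In each of them
$1<p<\infty$.
\begin{enumerate}
\item[(a)] (Mikhlin) If
$|\partial^\alpha h(\xi)|\leq C_\alpha|\xi|^{-|\alpha|}$ for all
$\alpha$, then $h(D)$ is bounded in $L^p(\R^m)$.
\item[(b)] (Sobolev) $\|u\|_q\leq C\||D|^su\|_p$ if $s\geq0$ and
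$1/q=1/p-s/m>0$.
\item[(c)] (Hardy--Littlewood) The Hilbert transform, and with it
$f\mapsto\int f(t)(t-\tau-i0)^{-1}dt$, is bounded in
$L^p(\R,|t|^b\,dt)$ if $-1<b<p-1$.
\end{enumerate}

\begin{lemma}\label{bernstein}
Suppose $|\lam^jf^{(j)}(\lam)|\leq B\lam^{1/2}$ for $0<\lam\leq1$ and
$0\leq j\leq\frac m2+1$. Then
$\|\chi(\xi/\delta)f(|\xi|)\|_\Ag\leq CB\delta^{1/2}$ for
$0<\delta\leq1/2$.
\end{lemma}

\begin{proof}
Let $\eta(\xi)=\chi(\xi)-\chi(2\xi)$ and $\delta_i=2^{-i}\delta$, so
that $\chi(\xi/\delta)=\sum_{i\geq0}\eta(\xi/\delta_i)$ for $\xi\neq0$.
The Schwarz inequality gives $H^{[m/2]+1}\subset\Ag$. Hence
$\|\eta(\xi/\delta_i)f(|\xi|)\|_\Ag
=\|\eta(\xi)f(\delta_i|\xi|)\|_\Ag\leq CB\delta_i^{1/2}$, and we sum
over $i$.
\end{proof}

\subsection{Resolvent kernel}

The operator $G_0(\lam)$ is convolution with
\[
G_0(\lam,x)=|x|^{2-m}g(\lam|x|),\qquad
g(t)=\frac i4\Big(\frac t{2\pi}\Big)^{\nu}H^{(1)}_{\nu}(t),\qquad
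\nu=\frac{m-2}2 .
\]
The first formula shows that
\begin{equation}\label{swap}
|x|^{m-2}\,G_0(|\xi|,x)=|\xi|^{m-2}\,G_0(|x|,\xi).
\end{equation}
We need the following standard properties of the Hankel function
(\cite{NIST}, Chapter 10). If $m=3$, then $g(t)=e^{it}/4\pi$. If
$m\geq5$, there are entire functions $E_1,E_2,E_3$ such that
\begin{equation}\label{series}
g(t)=E_1(t^2)+t^{m-2}\big(E_2(t^2)+E_3(t^2)\log t\big).
\end{equation}
In both cases $g$ is bounded on the positive imaginary axis, and
$|g^{(j)}(t)|\leq C_jt^{(m-3)/2}$ for $t\geq1$ and all $j\geq0$.

Put $g_0=g$ and $g_{n+1}(t)=(g_n(t)-g_n(0))/t$ for $n=0,1$. These three
functions are continuous at $0$. Let $Q_n(\lam)$ be convolution with
\[
Q_n(\lam,x)=|x|^{2-m+n}g_n(\lam|x|),\qquad n=0,1,2 .
\]
Then $Q_0=G_0$ and
\begin{equation}\label{taylor}
G_0(\lam)-G_0(0)=\lam Q_1(\lam)=\lam Q_1(0)+\lam^2Q_2(\lam).
\end{equation}
Here $Q_1(0)f=\frac i{4\pi}\int f\,dx$ if $m=3$, and $Q_1(0)=0$ if
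$m\geq5$.

\begin{lemma}\label{kernel}
Let $\rho(x)=|x|^{2-m}+|x|^{3/2}$ and $n=0,1,2$. Then
$|Q_n(0,x)|\leq C\rho(x)$ and, for $0<\lam\leq1$ and
$0\leq j\leq\frac m2+1$,
\[
\big|\lam^j\partial_\lam^j\big(Q_n(\lam,x)-Q_n(0,x)\big)\big|
\leq C\lam^{1/2}\rho(x).
\]
\end{lemma}

\begin{proof}
The first bound is clear. The function
$t^j\partial_t^j(g_n(t)-g_n(0))$ is $O(t|\log t|)$ as $t\to0$, by
\eqref{series} or the explicit formula for $m=3$. For $t\geq1$ it is
$O(1+t^{j-n+(m-3)/2})=O(t^{m-n-1/2})$. Thus it is bounded by
$Ct^{1/2}\la t\ra^{m-n-1}$ for all $t>0$. Set $t=\lam|x|$ and note that
$|x|^{5/2-m+n}\ax^{m-n-1}\leq C\rho(x)$.
\end{proof}

Since $\ay^3V\in L^1\cap L^\infty$, we have
\begin{equation}\label{schur}
\int\ay^{3/2}|V(y)|\,\rho(y-y')\,dy\leq C\la y'\ra^{3/2}.
\end{equation}
Lemma \ref{kernel} with $j=0$ therefore gives, for $0\leq\lam\leq1$,
\begin{equation}\label{cont}
VQ_n(\lam)\in\Bb(\Xg),\qquad
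\|VQ_n(\lam)-VQ_n(0)\|_{\Bb(\Xg)}\leq C\lam^{1/2}.
\end{equation}

\subsection{The operator $K$}

For $u\in\Dg_*$ and $x\neq0$ define
\[
Ku(x)=\int G_0(|\xi|,x)\,\hat u(\xi)\,d\xi .
\]

\begin{lemma}\label{K}
Let $0\leq s\leq m-2$ and $1<p<m/s$, and suppose that $m/p'$ is not an
even integer. If $u\in\Dg_*$ and $\hat u$ is supported in $|\xi|\leq1$,
then
\[
\|Ku\|_{L^1+L^p}\leq C\||D|^su\|_p .
\]
\end{lemma}

\begin{proof}
Let $w=|D|^{m-2}u\in\Dg_*$. Applying (a) to $|\xi|^{m-2-s}\chi(\xi)$,
we get $\|w\|_p\leq C\||D|^su\|_p$. For $r>0$ the Fourier transform of
$G_0(r,\cdot)$ is $(|y|^2-r^2-i0)^{-1}$. Hence \eqref{swap} yields
\begin{equation}\label{Kformula}
Ku(x)=|x|^{2-m}\int G_0(|x|,\xi)\,\hat w(\xi)\,d\xi
=|x|^{2-m}\int\frac{w(y)\,dy}{|y|^2-|x|^2-i0}.
\end{equation}
Let $J\geq0$ be the integer such that
\begin{equation}\label{J}
2J<m/p'<2J+2 .
\end{equation}
Then $|y|^{-2J}$ is locally integrable. Taking $J$ terms of the
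geometric series out of the last kernel, we obtain
\begin{equation}\label{split}
Ku(x)=\sum_{j=0}^{J-1}|x|^{2-m+2j}\int\frac{w(y)\,dy}{|y|^{2j+2}}
+|x|^{2-m+2J}\int\frac{|y|^{-2J}w(y)\,dy}{|y|^2-|x|^2-i0}.
\end{equation}

For $j<J$ we have $m/p<m-2-2j<m$, so $|x|^{2-m+2j}\in L^1+L^p$. The
coefficient of this function is a Riesz potential of $w$ at the origin,
namely a constant times $(|D|^{2j+2-m}w)(0)=(|D|^{2j}\chi(D)u)(0)$. By
H\"older's inequality and (b), its modulus is at most
$C\|u\|_q\leq C\||D|^su\|_p$.

Denote the last term of \eqref{split} by $v(x)$. Put
$\beta=\frac m2-1-J$ and
$F(t)=\int_{\mathbb S^{m-1}}w(\sqrt t\,\omega)\,d\omega$. In the
variables $t=|y|^2$ and $\tau=|x|^2$,
\[
v(x)=\frac{\tau^{-\beta}}2\int_0^\infty\frac{t^\beta F(t)}{t-\tau-i0}\,dt .
\]
For $b=\frac m2-1-\beta p$, the condition $-1<b<p-1$ is precisely
\eqref{J}. So (c), followed by H\"older's inequality on the sphere,
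gives
\[
\|v\|_p^p\leq C\int_0^\infty|t^\beta F(t)|^p\,t^b\,dt
=C\int_0^\infty|F(t)|^p\,t^{\frac m2-1}dt\leq C\|w\|_p^p .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Proposition \ref{structure}}\label{proofprop}

Define $S_j\in\Bb(\Xg)$ by $S_jf=\la\phi_j,f\ra V\phi_j$. By Lemma
\ref{zero}, $S_jM(0)=0$. If $n_j=2$, then also $S_jVQ_1(0)=0$, because
either $m\geq5$ or $\phi_j\in\Eg_0$. Hence \eqref{taylor} gives
$S_jM(\lam)=\lam^{n_j}S_jVQ_{n_j}(\lam)$, and
\begin{equation}\label{Tdef}
T(\lam):=\Big(1+\sum_j\lam^{-n_j}S_j\Big)M(\lam)
=1+VQ_0(\lam)+\sum_jS_jVQ_{n_j}(\lam).
\end{equation}
The right side defines $T(0)$ as well, and $T(\lam)\to T(0)$ in
$\Bb(\Xg)$ as $\lam\to0$ by \eqref{cont}. Equation \eqref{LS} implies
\begin{equation}\label{newLS}
T(|\xi|)\,V\ph_\xi=Ve_\xi+\sum_j\mu_j(\xi)V\phi_j .
\end{equation}

\begin{lemma}\label{T}
$T(0)$ is invertible in $\Xg$.
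\end{lemma}

\begin{proof}
As $T(0)-1$ is compact, it suffices to prove injectivity. Let
$T(0)f=0$. Pairing with $\phi_j$, we find
\begin{equation}\label{rows}
\la V\phi_j,Q_{n_j}(0)f\ra=0,\qquad j=1,\dots,d .
\end{equation}
It follows that $M(0)f=0$, so $f=\sum c_jV\phi_j$. If $n_1=1$, the
first equation of \eqref{rows} says that $c_1|\int V\phi_1\,dx|^2=0$,
and $c_1=0$. Thus in every case only indices with $n_j=2$ occur in $f$.
Consequently $Q_1(0)f=0$ and, by \eqref{rows}, $\la f,Q_2(0)f\ra=0$.
For $\kappa>0$, \eqref{taylor} with $\lam=i\kappa$ now gives
\[
\la f,Q_2(i\kappa)f\ra
=\frac{\la f,(G_0(0)-G_0(i\kappa))f\ra}{\kappa^2}
=\frac1{(2\pi)^m}\int
\frac{|\hat f(\xi)|^2\,d\xi}{|\xi|^2(|\xi|^2+\kappa^2)} .
\]
Let $\kappa\downarrow0$. Since $g_2$ is bounded on the positive
imaginary axis and $f=O(\ax^{-\gamma})$, the left side tends to
$\la f,Q_2(0)f\ra=0$ by dominated convergence. The right side is
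nonnegative and increases. Hence $f=0$.
\end{proof}

By the first formula in \eqref{twoways}, every operator in $\Bb(\Xg)$
acts boundedly on $\Yg$ through the variable $y$. This applies to
$S_j$, $T(0)$ and $T(0)^{-1}$. For $0<\lam_0\leq1/2$ and $a\in\Yg$
define
\[
(Ra)(\cdot,\xi)=\chi(\xi/\lam_0)\big(T(|\xi|)-T(0)\big)a(\cdot,\xi).
\]
By \eqref{Tdef}, $R=R_0+\sum_jS_jR_{n_j}$, where
\begin{gather*}
(R_na)(y,\xi)=V(y)\int r_n(y-y',\xi)\,a(y',\xi)\,dy',\\
r_n(x,\xi)=\chi(\xi/\lam_0)\big(Q_n(|\xi|,x)-Q_n(0,x)\big).
\end{gather*}
Lemmas \ref{bernstein} and \ref{kernel} show that
$\|r_n(x,\cdot)\|_\Ag\leq C\lam_0^{1/2}\rho(x)$. Since $\Ag$ is a
Banach algebra, the second formula in \eqref{twoways} and \eqref{schur}
give
\[
\|R_na\|_\Yg\leq C\lam_0^{1/2}\iint\ay^{3/2}|V(y)|\,\rho(y-y')\,
\|a(y',\cdot)\|_\Ag\,dy\,dy'\leq C\lam_0^{1/2}\|a\|_\Yg .
\]
We can therefore fix $\lam_0$ so small that $T(0)+R$ is invertible in
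$\Yg$, by the Neumann series, and that $T(\lam)$ is invertible in $\Xg$
for $0\leq\lam\leq\lam_0$.

By \eqref{s} and \eqref{mu}, for $0<|\xi|\leq1$ the right side of
\eqref{newLS} is a finite sum $\sum_ih_i(\xi)f_i(\cdot,\xi)$ with $h_i$
as in the proposition. Here the $f_i$ are the functions
\[
V(y)e^{iy\xi}\chi(\xi)\qquad\text{and}\qquad
(V\phi_j)(y)\,b_{j\alpha}(\xi)\chi(\xi).
\]
They belong to $\Yg$, because $\|e^{iy\xi}\chi(\xi)\|_\Ag=\|\chi\|_\Ag$
and $b_{j\alpha}\chi\in\Ag$. Put $a_i=(T(0)+R)^{-1}f_i\in\Yg$. For
$0<|\xi|\leq\lam_0$ we have $T(|\xi|)a_i(\cdot,\xi)=f_i(\cdot,\xi)$.
Thus $\sum_ih_i(\xi)a_i(\cdot,\xi)$ and $V\ph_\xi$ have the same image
under $T(|\xi|)$, and so they are equal. \qed

\subsection{Proof of statement (1)}

Let $1<p<m/s$. By the Riesz--Thorin theorem we may assume that $m/p'$
is not an even integer. Let $u\in\Dg_*$ with $\hat u$ supported in
$|\xi|\leq\lam_0$. By \eqref{stat}, \eqref{LS} and Proposition
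\ref{structure},
\begin{align*}
(2\pi)^m(u-Wu)(x)
&=\sum_i\iint G_0(|\xi|,x-y)\,a_i(y,\xi)h_i(\xi)\hat u(\xi)\,dy\,d\xi\\
&=\sum_i\iint\tilde a_i(y,z)\,\big(K\tau_zh_i(D)u\big)(x-y)\,dy\,dz .
\end{align*}
Fubini's theorem applies for almost every $x$, since
$|G_0(|\xi|,x)|\leq C\rho(x)$ for $|\xi|\leq1$. The functions
$\tilde a_i$ are integrable, and $|\xi|^sh_i(\xi)\chi(\xi)$ satisfies
the hypothesis of (a). Minkowski's inequality and Lemma \ref{K} thus
give
\begin{equation}\label{almost}
\|Wu\|_{L^1+L^p}\leq\|u\|_p+C\sum_i\||D|^sh_i(D)u\|_p\leq C\|u\|_p .
\end{equation}

Trotter's product formula implies
$|e^{-H}f|\leq e^{\|V\|_\infty}e^{-H_0}|f|$ for $f\in L^2$, so that
$\|e^{-H}f\|_p\leq C\|f\|_{L^1+L^p}$. Choose
$\Phi\in C_0^\infty((-\lam_0^2,\lam_0^2))$ equal to $1$ near $0$, and
put $\Phi_1(t)=e^t\Phi(t)$. For every $u\in\Dg_*$, (ii) and
\eqref{almost} yield
\[
\|W\Phi(H_0)u\|_p=\|e^{-H}W\Phi_1(H_0)u\|_p
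\leq C\|\Phi_1(H_0)u\|_p\leq C\|u\|_p .
\]
This extends to $u\in L^2\cap L^p$ by density. Together with Theorem
\ref{high} it proves statement (1). \qed

\subsection{Proof of statement (2)}

Let $s>0$ and $q=m/s$, so that $2<q<\infty$. Suppose that $W$ is
bounded in $L^p$ for some $p\geq q$. By interpolation with $L^2$ it is
bounded in $L^q$, and hence $W^*V\phi_j\in L^{q'}$. By \eqref{stat},
the Fourier transform of $W^*V\phi_j$ is the complex conjugate of
$F_j(\xi)=\la V\phi_j,\ph_\xi\ra$. The Hausdorff--Young inequality
gives $F_j\in L^q$.

Put $S=\sum_jS_j$. If $(M(0)+S)f=0$, pairing with $\phi_j$ shows that
$\la\phi_j,f\ra=0$ for all $j$. Then $M(0)f=0$, so $f\in V\Ng$ and
therefore $f=0$. By the Fredholm alternative and \eqref{cont},
$M(\lam)+S$ has a uniformly bounded inverse in $\Xg$ for small $\lam$.
From \eqref{LS} we have
\[
(M(|\xi|)+S)V\ph_\xi=Ve_\xi+\sum_iF_i(\xi)V\phi_i .
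\]
Pairing \eqref{newLS} with $\phi_j$ and then using this equation, we
obtain for small $\xi\neq0$
\[
|\mu_j(\xi)|\leq C\big(1+\|V\ph_\xi\|_\Xg\big)
\leq C\Big(1+\sum_i|F_i(\xi)|\Big).
\]
So every $\mu_j$ is in $L^q$ near the origin.

Now take $j$ with $n_j-\ell_j=s$. Then $\ell_j\leq1$ and $V\phi_j$ has
a nonzero moment of order $\ell_j$, that is, $b_{j\alpha}(0)\neq0$ for
some $\alpha$. By \eqref{mu} and the continuity of the $b_{j\alpha}$,
there is $c>0$ such that $|\mu_j(\xi)|\geq c|\xi|^{-s}$ for all small
$\xi$ in an open cone. Since $sq=m$, this is a contradiction. \qed

\subsection{An example with $s=0$}\label{example}

We finish with the counterexample announced in Remark \ref{rem}. Let
$0\leq U\in C_0^\infty((1,1+\ep))$ with $\int U(r)r^{m-1}dr=1$. If
$Y_l$ is a spherical harmonic of degree $l$, then
$(-\Delta)^{-1}(UfY_l)=(B_lf)Y_l$ for radial $f$, where
\[
B_lf(r)=\int\frac{\min(r,t)^l\max(r,t)^{2-m-l}}{2l+m-2}\,
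f(t)\,U(t)t^{m-1}dt .
\]
The operator $B_l$ is compact and selfadjoint in $L^2(Ur^{m-1}dr)$. For
$l=0,1,2$ it differs by $O(\ep)$ in norm from $(2l+m-2)^{-1}$ times the
orthogonal projection onto the constants. For small $\ep$, therefore,
$B_2$ has an eigenvalue $\kappa=(m+2)^{-1}+O(\ep)$ which is not an
eigenvalue of $B_0$ or $B_1$.

Let $V(x)=-U(|x|)/\kappa\in C_0^\infty(\R^m)$. If $B_2f=\kappa f\neq0$,
then $(B_2f)Y_2$ is a nonzero element of $\Ng$, so $H$ is of
exceptional type. For any $\phi\in\Ng$, the coefficient $f$ of $Y_l$ in
$\phi$ solves $B_lf=\kappa f$. Hence $V\phi$ has no components of
degree $0$ or $1$, and $\Ng=\Eg_1$. By Theorem \ref{main}, $W_\pm$ are
bounded in $L^p(\R^m)$ for all $1<p<\infty$.

\end{document}
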